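\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[Isolated Type II singularities]{Isolated Type II singularities of the harmonic map heat flow into the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\ge3$ the harmonic map heat flow from $\R^n$ to the round two-sphere can develop a Type II singularity at a single point. The initial maps are explicit, smooth, and constant outside a compact set. The gradient grows at least like $|\log(T-t)|/(T-t)$, and a sequence of rescalings converges to a stereographic projection extended constantly along $\R^{n-2}$. These examples come from two general results on axially symmetric solutions. First, finite time blow-up in this class is always of Type II. Second, if the initial angle lies in $[0,2\pi)$ and is symmetrically decreasing along the axis, then there is at most one singular point. The proofs combine barriers for the radius of the bubble with a logarithmic capacity estimate.
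\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The harmonic map heat flow of Eells and Sampson \cite{ES} deforms a map in the direction of steepest descent of its Dirichlet energy. For a map $u$ from $\R^n\times[0,T)$ to a unit sphere it is the system
\begin{equation}\label{eq-hmhf}
u_t=\Delta u+|\nabla u|^2u.
\end{equation}
A smooth solution may blow up at a finite time $T$, both when $n=2$ \cite{CDY} and when $n\ge3$ \cite{CG,ChenDing}. A point $x_0$ is \emph{singular} if $\nabla u$ is unbounded in every neighborhood of $(x_0,T)$. The blow-up is of \emph{Type I} if $|\nabla u|\le C(T-t)^{-1/2}$, and of \emph{Type II} otherwise.

Struwe's monotonicity formula \cite{St} shows that Type I singularities are modeled on self-similar solutions, the quasi-harmonic spheres of Lin and Wang \cite{LW}. For corotational maps into $\Sph^n$ these exist when $3\le n\le6$ \cite{Fan} and do not exist when $n\ge7$ \cite{BW}. In the second range, Type II singularities at a point were constructed by Biernat and Seki \cite{BS} and by Ghoul, Ibrahim and Nguyen \cite{GIN}. Their mechanism is based on the equator map, and it needs a domain and a target of high dimension.

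For the target $\Sph^2$ and $n=2$, a singularity is the concentration of a harmonic sphere. In the corotational class its scale is $o(T-t)$ \cite{AHM}, and there are solutions for which the scale is comparable to $(T-t)/|\log(T-t)|^2$ \cite{BHK,RS,DPW}. Adding variables to these solutions gives Type II blow-up along a subspace of codimension two. D\'avila, del Pino, Pesce and Wei \cite{DPPW} obtained the same behavior along a circle in dimension three. Earlier, Grotowski \cite{Gr} had proved blow-up for axially symmetric maps from the three-ball by a comparison argument.

In all the Type II examples with target $\Sph^2$ just listed, a tube of two-dimensional bubbles collapses along its whole length at once. Can such a tube pinch at a single point? Diffusion along the tube works against this, since it thickens the tube where it is thinnest. To our knowledge, the existence of isolated Type II singularities has been open for the target $\Sph^2$ in every dimension $n\ge3$, and for all round spheres when $3\le n\le6$. Our first result settles this question. Let $e_3$ be the north pole, and let
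\[
U(x_1,x_2)=\frac{(2x_1,\,2x_2,\,1-x_1^2-x_2^2)}{1+x_1^2+x_2^2}.
\]

\begin{theorem}\label{thm-main}
For every $n\ge3$ there is a smooth map $u_0:\R^n\to\Sph^2$, equal to $e_3$ outside a compact set, whose flow blows up at a finite time $T$ in the following way.
\begin{enumerate}
\item[(i)] The origin is the only singular point.
\item[(ii)] There is $c>0$ such that, for all $t$ close to $T$,
\[
|\nabla u(0,t)|\ge c\,\frac{|\log(T-t)|}{T-t}.
\]
\item[(iii)] There are $t_j\to T$ and $\lambda_j\to0$ such that $u(\lambda_jx,t_j)\to U(x_1,x_2)$ in $C^\infty_{\rm loc}(\R^n)$.
\item[(iv)] The limit $u(\cdot,T)$ is smooth on $\R^n\setminus\{0\}$ and equals $e_3$ where $x_1=x_2=0$. Along every other ray it tends to $-e_3$ at the origin.
\end{enumerate}
\end{theorem}

Since $\Sph^2$ is totally geodesic in $\Sph^k$, this gives isolated Type II singularities for all $n\ge3$ and all targets $\Sph^k$ with $k\ge2$.

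The examples lie in the following class. Put $m=n-2$ and write $x=(r\cos\omega,r\sin\omega,z)$ with $z\in\R^m$. We call $\{r=0\}$ the \emph{axis}. For maps of the form
\[
u=(\sin\vp\cos\omega,\ \sin\vp\sin\omega,\ \cos\vp),\qquad \vp=\vp(r,z,t),
\]
the flow becomes
\begin{equation}\label{eq-phi}
\vp_t=\Delta\vp-\frac{\sin2\vp}{2r^2},\qquad \Delta=\partial_r^2+\frac1r\partial_r+\Delta_z .
\end{equation}

\begin{definition}
An \emph{axially symmetric solution} is the maximal smooth solution of this form with initial angle $\vp_0=r\psi_0$, where $\psi_0$ is a smooth compactly supported function of $(r^2,z)$. The solution and its initial angle are \emph{admissible} if in addition $0\le\vp_0<2\pi$ and $\vp_0\not\equiv0$.
\end{definition}

All singular points of such a solution lie on the axis. We write $\Sigma\subset\R^m$ for the set of $z$ such that $(0,z)$ is singular.

\begin{theorem}\label{thm-typeII}
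If an axially symmetric solution blows up at a time $T<\infty$, then the blow-up is of Type II. If the solution is admissible, then the following also hold.
\begin{enumerate}
\item[(a)] For all $t$ close to $T$ we have $\sup_z|\nabla u(0,z,t)|\ge c\,|\log(T-t)|/(T-t)$.
\item[(b)] There are points $x_j$ on the axis, times $t_j\to T$ and scales $\lambda_j\to0$ such that $u(x_j+\lambda_jx,t_j)\to U(x_1,x_2)$ in $C^\infty_{\rm loc}(\R^n)$.
\item[(c)] For every $z_0\in\Sigma$,
\[
\vp(Rr,z_0+Rz,T+R^2s)=\pi+o(R)\qquad\text{as }R\to0,
\]
locally uniformly in $\{r>0,\ s<0\}$. Moreover $|\nabla u(0,z_0,t)|\ge c/(T-t)$ for $t$ close to $T$.
\end{enumerate}
\end{theorem}

Our last result locates the singular set.

\begin{theorem}\label{thm-single}
Let $\vp_0$ be admissible, even in $z_i$, and nonincreasing in $z_i$ for $z_i>0$. If $T<\infty$, then $\Sigma\subset\{z_i=0\}$. In particular, if the hypothesis holds for every $i$, then the origin is the only singular point.
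\end{theorem}

\begin{remark}
Our bounds on the gradient are lower bounds, and we do not determine the exact rate. We also make no claim about perturbations which break the axial symmetry.
\end{remark}

\subsection{Outline of the proofs}

In Section \ref{sec-prelim} we exclude Type I blow-up, using the Harnack inequality and the stationary barriers of Chang and Ding \cite{CD}.

In Section \ref{sec-barriers} we pass to the function $q=r\cot(\vp/2)$, which is identically $\lambda$ for the bubble $U(\cdot/\lambda)$, and we construct barriers for $q$ that bend along the axis. Perturbing the bubble by a slightly higher power of $r$ is an idea of Chang, Ding and Ye \cite{CDY}; see also \cite{Gr,DW} for axially symmetric maps. Our barriers are local. They give a nondegeneracy estimate of the kind familiar from the obstacle problem \cite{Caf}. In Section \ref{sec-formation} we deduce that a tube which is thin enough over a fixed ball must pinch.

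In Section \ref{sec-rate} we bound from above the Bogomolny quantity $\theta=\vp_r-r^{-1}\sin\vp$, which is a standard tool in dimension two (see \cite{GNT}). Together with one more barrier, this gives the rate and the bubble.

Section \ref{sec-slope} contains the main step. We prove that at a singular point the slope of $\vp-\pi$ outside the bubble is exactly zero. A negative slope would make the point regular. A positive slope would force the tube to be at least polynomially thick on a fixed proportion of each parabolic cylinder around the point, since otherwise it would pinch before time $T$. A tube of that thickness absorbs $\theta$ at a rate $1/|\log R|$ at scale $R$. As in Wiener's criterion, these rates are not summable over dyadic scales, which gives a contradiction.

In Section \ref{sec-proof} we combine this with monotonicity in $z$, in the spirit of Friedman and McLeod \cite{FM}, and prove Theorems \ref{thm-single} and \ref{thm-main}.

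\subsection{Notation}

\begin{itemize}
\item $Q(s)=2\arctan s$, and $\arccot$ takes values in $(0,\pi)$. The functions $k\pi\pm Q(Mr)$, with $k\in\mathbb Z$ and $M\ge0$, are stationary solutions of \eqref{eq-phi} on $\{r>0\}$.
\item We often regard a function of $(r,z)$ as a function of $(y,z)\in\R^4\times\R^m=\R^{n+2}$, with $r=|y|$. The Laplacian there is $\widehat\Delta=\partial_r^2+\frac3r\partial_r+\Delta_z$.
\item $\Gamma_d$ is the heat kernel of $\R^d$, and $P_\ell(z_1,t_1)=\{|z-z_1|\le\ell\}\times[t_1-\ell^2,t_1]$.
\item The positive constants $c,C$ may depend on the solution and may change from line to line.
\end{itemize}
We use the maximum principle, interior estimates and the Harnack inequality for linear parabolic equations as in \cite{Li}.

\section{Preliminary estimates and exclusion of Type I blow-up}\label{sec-prelim}

This section collects the basic properties of axially symmetric solutions and proves the first assertion of Theorem \ref{thm-typeII}.

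The function $\psi=\vp/r$ solves
\begin{equation}\label{eq-psi}
\psi_t=\widehat\Delta\psi+G(r,\psi)\quad\text{on }\R^{n+2},\qquad G(r,\psi)=\frac{2r\psi-\sin(2r\psi)}{2r^3}.
\end{equation}
Here $G$ is smooth in $(r^2,\psi)$, $G(r,0)=0$, and $0\le G_\psi\le2\psi^2$. Hence there is a unique maximal smooth solution that is bounded on compact time intervals, and it is unbounded as $t\to T$ if $T<\infty$. On compact time intervals $\psi$ and $\nabla\psi$ have Gaussian decay. Since
\[
|\nabla u|^2=|\nabla\vp|^2+r^{-2}\sin^2\vp,
\]
the map $u$ has finite energy. The comparison principle for \eqref{eq-psi} needs no condition on the axis. It also applies to the barriers $k\pi+Q(Mr)$ with $k\ge1$, which lie strictly above $\vp$ near the axis.

\begin{lemma}\label{lem-basic}
Consider an axially symmetric solution with $T<\infty$.
\begin{enumerate}
\item[(a)] We have $|\partial_t^j\nabla^k\vp|\le C_{j,k}\min(r,1)^{-2j-k}$ for $t\ge T/2$ and $j,k\ge0$.
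\item[(b)] We have $z_0\notin\Sigma$ if and only if $|\vp|\le Cr$ near $(0,z_0,T)$.
\item[(c)] There is $\rho_0>1$ such that $\nabla u$ is bounded on $\{|z|\ge\rho_0-1\}\times[0,T)$. The set $\Sigma$ is nonempty and lies in $\{|z|\le\rho_0-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison with $\pm k\pi$ shows that $\vp$ is bounded. Then (a) follows from interior estimates and the scale invariance of \eqref{eq-phi}.

If $\nabla u$ is locally bounded, then $|\vp|\le Cr$, because $\vp=0$ on the axis. Conversely, if $\psi$ is locally bounded, then so is $\nabla\psi$ by \eqref{eq-psi}, and hence so is $\nabla u$. This proves (b).

For (c) we use Struwe's monotonicity formula and $\varepsilon$-regularity theorem \cite{St}. They give $\varepsilon_0=\varepsilon_0(n)>0$ and a constant $C$, depending on $n$, $T$ and the initial energy, such that for $t_0\in[T/2,T)$,
\[
t_0\int_{\R^n}|\nabla u_0|^2\,\Gamma_n(x-x_0,t_0)\,dx\le\varepsilon_0\quad\Longrightarrow\quad|\nabla u(x_0,t_0)|\le C.
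\]
The hypothesis holds for all large $|x_0|$, since $\nabla u_0$ has compact support. If $\Sigma$ were empty, then (a), (b) and compactness would bound $\psi$ up to time $T$, which is impossible.
\end{proof}

\begin{proposition}\label{prop-typeII}
No axially symmetric solution has Type I blow-up.
\end{proposition}

\begin{proof}
Suppose that $|\nabla u|\le C_0(T-t)^{-1/2}$, with $C_0\ge1$. Then $|\vp|\le1$ wherever $T-t\ge C_0^2r^2$. Let $k\ge0$ be the least integer for which there are $M,r_1>0$ with
\[
\vp\le k\pi+Q(Mr)\qquad\text{on }\{r\le r_1\}\times[0,T).
\]
Assume that $k\ge1$. The function $w=k\pi+Q(Mr)-\vp$ is nonnegative for $r\le r_1$, and it solves $w_t=\Delta w+bw$ with $|b|\le r^{-2}$. Also $w\ge2$ wherever $T-t\ge C_0^2r^2$.

Now let $r$ be small and $T-t<C_0^2r^2$. Apply the Harnack inequality in a ball of radius $r/2$ about a point with coordinates $(r,z)$, between the times $T-2C_0^2r^2$ and $t$. It gives $w(r,z,t)\ge c$, where $c=c(n,C_0)\in(0,1)$. So there is $r_2>0$ with
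\[
\vp\le k\pi-c/2\qquad\text{on }\{r\le r_2\}\times[0,T).
\]
Since also $\vp_0\le Cr$, for large $M'$ we have $\vp\le(k-1)\pi+Q(M'r)$ on the parabolic boundary of this set. The comparison principle extends the inequality to the interior, contrary to the choice of $k$.

Thus $k=0$, and $\vp\le2Mr$ near the axis. The same argument applies to $-\vp$. Hence $\Sigma=\emptyset$, which contradicts Lemma \ref{lem-basic}.
\end{proof}

\section{Barriers}\label{sec-barriers}

From now on all solutions are admissible. In this section we introduce the radius function $q$ and construct local subsolutions and supersolutions for it.

Choose $M_0\ge1$ with $\vp_0\le\pi+Q(M_0r)$. By comparison,
\begin{equation}\label{eq-range}
0\le\vp\le\pi+Q(M_0r)<2\pi,\qquad \psi(\cdot,t)\ge e^{t\widehat\Delta}\psi_0>0\quad\text{for }t>0.
\end{equation}
Therefore
\[
q:=r\cot(\vp/2)
\]
is smooth on $\R^{n+2}\times(0,T)$. We write $\lambda(z,t)=q(0,z,t)=2/\psi(0,z,t)$. Then
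\begin{equation}\label{eq-qbasic}
q\ge-M_0r^2,\qquad\lambda>0,\qquad|\nabla u(0,z,t)|=\frac{2\sqrt2}{\lambda(z,t)}.
\end{equation}
The stereographic coordinate $W=\cot(\vp/2)$ satisfies
\[
W_t=\Delta W-\frac W{r^2}-\frac{2W}{1+W^2}\Big(|\nabla W|^2-\frac{W^2}{r^2}\Big).
\]
Substituting $W=q/r$, we obtain
\begin{equation}\label{eq-q}
q_t=F[q]:=q_{rr}-\frac{q_r}r+\frac{4q^2}{r^2+q^2}\,\frac{q_r}r+\Delta_zq-\frac{2q\,|\nabla q|^2}{r^2+q^2}.
\end{equation}
On the axis this reads $q_t=4q_{rr}+\Delta_zq-2|\nabla_zq|^2/q$.

Let $p$ be a $C^{2,1}$ function on a compact cylinder $\{r\le R,\ |z-z_1|\le\ell\}\times[t_0,t_1]$ in $\R^{n+2}\times(0,T)$, and suppose that $p>0$ on the axis. Then $\frac2r\arccot(p/r)$ is also $C^{2,1}$. This change of variables reverses order, and it turns supersolutions and subsolutions of \eqref{eq-q} into subsolutions and supersolutions of \eqref{eq-psi}. So we may compare $q$ with such barriers. The parabolic boundary consists of the faces $t=t_0$, $r=R$ and $|z-z_1|=\ell$.

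We fix $\eta=1/200$ for the rest of the paper.

\begin{lemma}[Supersolution and subsolution]\label{lem-barrier}
Let $\mu(z,t)$ be smooth, with
\[
0<\mu\le\eta,\qquad|\mu_t|+|\Delta_z\mu|\le\eta,\qquad|\nabla\mu|^2\le\eta\mu.
\]
Then on $\{r\le\eta\}$ the functions
\[
\overline p=\mu^2-r^{5/2}-\mu r^2\qquad\text{and}\qquad\underline p=\mu^2+r^{5/2}+\mu r^2
\]
are a supersolution and a subsolution of \eqref{eq-q}, respectively.
\end{lemma}

\begin{proof}
Put $h=r^{1/2}+\mu\le1$ and $g=r^2h$, and let $p=\mu^2\mp g$. Then $p_t-F[p]=\pm\mathcal A+\mathcal B$, where
\[
\mathcal A=\frac54r^{1/2}+\frac{4p^2}{r^2+p^2}\Big(\frac52r^{1/2}+2\mu\Big),\qquad
\mathcal B=p_t-\Delta_zp+\frac{2p\,|\nabla p|^2}{r^2+p^2}.
\]
If $r\ge\mu^2$, then $\mathcal A\ge\frac58h$. If $r\le\mu^2$, then $g\le2\mu^5$, so that $p\ge\mu^2/2\ge r/2$ and $4p^2/(r^2+p^2)\ge4/5$. In both cases
\[
\mathcal A\ge\frac h2,\qquad\frac{2|p|}{r^2+p^2}\le\frac4{\max(r,\mu^2)}.
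\]
Next,
\begin{gather*}
|p_t-\Delta_zp|=\big|(2\mu\mp r^2)(\mu_t-\Delta_z\mu)-2|\nabla\mu|^2\big|\le4\eta h,\\
|\nabla p|^2\le\tfrac{25}4r^2h^2+(2\mu+r^2)^2\eta\mu\le\tfrac{25}4r^2h^2+10\max(r,\mu^2)\,\eta\mu.
\end{gather*}
Hence $|\mathcal B|\le4\eta h+25rh^2+40\eta\mu\le69\eta h<h/2$.
\end{proof}

The subsolution gives a regularity criterion.

\begin{corollary}\label{cor-regular}
Let $T<\infty$. If $\vp\le\pi-cr$ near $(0,z_0,T)$ for some $c>0$, then $z_0\notin\Sigma$.
\end{corollary}

\begin{proof}
The hypothesis gives $q\ge cr^2/2$. So for some small $R\le\eta$ we have $q\ge3r^{5/2}$ and $q>0$ on
\[
Z=\{r\le R,\ |z-z_0|\le R\}\times[T-R^2,T).
\]
Let $\mu=\varepsilon(R^2-|z-z_0|^2)^2$. For small $\varepsilon$ it satisfies the hypotheses of Lemma \ref{lem-barrier} in $|z-z_0|<R$. On the faces $t=T-R^2$ and $r=R$ the function $q$ has a positive lower bound. Hence, for small $\varepsilon$, we have $\underline p\le2\mu^2+2r^{5/2}\le q$ on these faces.

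On the face $|z-z_0|=R$ we have $\underline p=r^{5/2}<q$. On each compact time interval the strict inequality persists near this face, so we can compare on a slightly smaller cylinder, where $\mu>0$. We conclude that $q\ge\underline p\ge\mu^2$ on $Z$. Thus $\vp\le2r/\mu^2$ near $z_0$, and Lemma \ref{lem-basic}(b) applies.
\end{proof}

We measure the thickness of the tube by
\[
\Lambda_R(z,t)=\max_{0\le r\le R}\big(q(r,z,t)+2r^{5/2}\big).
\]
This function is continuous, and $\Lambda_R\ge\lambda>0$.

\begin{proposition}\label{prop-thick}
Let $R\le\eta$. Let $\Omega\subset\R^m\times(0,T)$ be an open set such that
\begin{equation}\label{eq-outer}
q(R,z,t)\le-2R^{5/2}\qquad\text{for }(z,t)\in\Omega.
\end{equation}
\begin{enumerate}
\item[(a)] The function $e^{\Lambda_R}-1$ is subcaloric in $\Omega$.
\item[(b)] There is $c_0=c_0(m)>0$ such that $\max_{P_\ell(z_1,t_1)}\Lambda_R\ge c_0\ell^4$ whenever $\ell\le R$ and $P_\ell(z_1,t_1)\subset\Omega$.
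\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that a smooth function $H$ touches $\Lambda_R$ from above at $(z,t)\in\Omega$, and let $r$ attain the maximum defining $\Lambda_R(z,t)$. Since $\Lambda_R>0$, we have $q(r,z,t)>-2r^{5/2}$, and so $r<R$ by \eqref{eq-outer}. The $C^2$ function $H-2r^{5/2}$ on $\R^{n+2}\times\R$ touches $q$ from above at this interior point. Equation \eqref{eq-q} gives there
\[
H_t\le-\tfrac52r^{1/2}+\Delta_zH+4r^{1/2}\big(25r^3+|\nabla H|^2\big)\le\Delta_zH+|\nabla H|^2,
\]
also when $r=0$. So $e^{\Lambda_R}$ is a continuous viscosity subsolution of the heat equation, and hence is subcaloric.

(b) Put $\kappa=\eta/(2m+4)$, $c_0=\kappa^2/2$, and
\[
\mu=\kappa\big(t_1-t+|z-z_1|^2\big).
\]
Lemma \ref{lem-barrier} applies on $P=P_\ell(z_1,t_1)$ for $t<t_1$, and $\overline p\ge\mu^2/2-2r^{5/2}$. In particular $q\le\overline p$ at $r=R$. On the parabolic boundary of $P$ we have $\mu^2/2\ge c_0\ell^4$. If $\Lambda_R<c_0\ell^4$ on $P$, then $q\le\overline p$ on the other two faces as well. By comparison,
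\[
\lambda(z_1,t)\le\kappa^2(t_1-t)^2\qquad\text{for }t_1-\ell^2\le t<t_1.
\]
This contradicts $\lambda(z_1,t_1)>0$.
\end{proof}

\section{Formation of a singularity}\label{sec-formation}

We now define the initial data and show that they lead to blow-up. Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\delta>0$ put
\begin{equation}\label{eq-data}
\vp_0^\delta(r,z)=2\,\chi(r)\,\chi(|z|)\,\arccot\frac{\delta-r^2}{r}.
\end{equation}
This angle is admissible, and it increases as $\delta$ decreases. Its radius function is $\delta-r^2$ on $\{r\le1,\ |z|\le1\}$.

\begin{proposition}\label{prop-blowup}
There is $\delta>0$ such that every admissible solution with $\vp_0\ge\vp_0^\delta$ blows up in finite time.
\end{proposition}

\begin{proof}
Let $q^*$ be the radius function of the solution starting from $\vp_0^{\delta_*}$, where $\delta_*=\eta^2/2$. For $|z|\le1$ we have $q^*(\eta,z,0)=-\eta^2/2<-2\eta^{5/2}$. By continuity there is $t_*>0$ such that $q^*$ is bounded on $\{r\le\eta,\ |z|\le1\}\times[0,t_*]$ and satisfies $q^*\le-2\eta^{5/2}$ on the face $r=\eta$.

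Let $\delta\le\delta_*$ and $\vp_0\ge\vp_0^\delta$, and suppose that $T>t_*$. In the rest of the proof the constants do not depend on $\delta$ or $\vp_0$. By comparison $q\le q^*$. Hence \eqref{eq-outer} holds with $R=\eta$ on $\Omega=\{|z|<1\}\times(0,t_*)$. The function $\Lambda_\eta$ is continuous on $\overline\Omega$, with $\Lambda_\eta\le C$ and $\Lambda_\eta(\cdot,0)\le\delta$. Since $(|z|^2+(2m+8)t)^3$ is supercaloric, Proposition \ref{prop-thick}(a) gives
\[
\Lambda_\eta\le e^{\Lambda_\eta}-1\le2\delta+C\big(|z|^2+(2m+8)t\big)^3\qquad\text{in }\Omega.
\]
Apply Proposition \ref{prop-thick}(b) on $P_\ell(0,2\ell^2)$, where $\ell\le\eta$ and $2\ell^2<t_*$. We get $c_0\ell^4\le2\delta+C\ell^6$. This is false if we choose first $\ell$ and then $\delta$ small. For such $\delta$ we must have $T\le t_*$.
\end{proof}

\section{A one-sided gradient estimate and the rate of blow-up}\label{sec-rate}

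In this section and the next we consider an admissible solution with $T<\infty$. Our aim here is to prove parts (a) and (b) of Theorem \ref{thm-typeII}. With $\rho_0$ as in Lemma \ref{lem-basic}, put
\[
Z_0=\{r\le1,\ |z|\le\rho_0\}\times[T/2,T).
\]

\subsection{The Bogomolny quantity}
Define
\[
\theta=\vp_r-\frac{\sin\vp}r,\qquad V=\frac{2(1+\cos\vp)}{r^2}=\frac{4\cos^2(\vp/2)}{r^2}.
\]
The identity $\theta=r\psi_r+(\vp-\sin\vp)/r$ shows that $\theta$ is smooth on $\R^n\times[0,T)$ and vanishes on the axis. Differentiating the definition of $q$ gives
\begin{equation}\label{eq-qr}
q_r=-\frac{r^2+q^2}{2r}\,\theta,\qquad\sin\frac\vp2=\frac r{\sqrt{r^2+q^2}}.
\end{equation}
Equation \eqref{eq-phi} can be written as $\vp_t=\theta_r+r^{-1}(1+\cos\vp)\theta+\Delta_z\vp$. We apply the operator $\partial_r-r^{-1}\cos\vp$ to both sides and find
\begin{equation}\label{eq-theta}
\theta_t-\Delta\theta+V\theta=S:=-\frac{\sin\vp}r\big(\theta^2+|\nabla_z\vp|^2\big).
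\end{equation}
We have $S\le0$ where $\vp\le\pi$. Where $\vp>\pi$, \eqref{eq-range} gives $|\cos(\vp/2)|\le M_0r$. Since $\theta^2\le2\vp_r^2+8r^{-2}\cos^2(\vp/2)$, it follows that
\begin{equation}\label{eq-source}
S\le16M_0\,\mathbf 1_{\{\vp>\pi\}}\,\sin\frac\vp2\,\Big(\frac{|\nabla\vp|^2}4+\frac{\cos^2(\vp/2)}{r^2}\Big).
\end{equation}

\begin{lemma}\label{lem-theta}
There is $K$ such that $\theta\le K\sin(\vp/2)$ on $Z_0$. Consequently, on $Z_0$,
\begin{equation}\label{eq-inward}
q_+(r,z,t)\le e^{Kr'}\big(q_+(r',z,t)+Kr'^2\big)\qquad\text{for }0\le r\le r'\le1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-phi},
\[
(\partial_t-\Delta+V)\sin\frac\vp2=\sin\frac\vp2\,\Big(\frac{|\nabla\vp|^2}4+(4-\cos\vp)\frac{\cos^2(\vp/2)}{r^2}\Big).
\]
If $K\ge16M_0$, then \eqref{eq-theta} and \eqref{eq-source} show that $w=\theta-K\sin(\vp/2)$ satisfies $(\partial_t-\Delta+V)w\le0$ for $r>0$. Also $w=0$ on the axis.

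By \eqref{eq-range}, $\sin(\vp/2)\ge cr$ on $Z_0$. On the faces $t=T/2$, $r=1$ and $|z|=\rho_0$, both $\psi$ and $\nabla\psi$ are bounded, by Lemma \ref{lem-basic} and \eqref{eq-psi}. So $\theta\le Cr$ there, and $w\le0$ on these faces if $K$ is large. Since $V\ge0$, the maximum principle gives $w\le0$ on $Z_0$.

Now \eqref{eq-qr} yields $q_r\ge-K(r+|q|)$. Hence $\partial_r(e^{Kr}q_+)\ge-Kre^{Kr}$ almost everywhere, and \eqref{eq-inward} follows by integration.
\end{proof}

\subsection{The rate and the bubble}

\begin{proof}[Proof of Theorem \ref{thm-typeII}\,(a)]
Put $M=2M_0$, so that $q+Mr^2\ge M_0r^2$. On the face $|z|=\rho_0$ of $Z_0$ we have $\vp\le Cr$, and hence $q\ge c$ for small $r$. So there is $c_1>0$ with $q+Mr^2\ge c_1$ on the faces $r=1$ and $|z|=\rho_0$.

Let $t_0$ be close to $T$, and set
\[
h=\frac{128M(T-t_0)}{|\log(T-t_0)|},\qquad\gamma=\frac2{|\log h|}.
\]
We claim that
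\begin{equation}\label{eq-min}
\min_{r\le1,\ |z|\le\rho_0}\big(q(r,z,t_0)+Mr^2\big)<2h.
\end{equation}

To prove this we write $s=r^2$ and use the barrier
\[
p=h-32M\gamma\,(t-t_0)-f(s),
\]
where $f(0)=0$ and $f'(s)=2M\big(1-(1+s/h^2)^{-\gamma}\big)$. Since $h\le T-t_0$, we have $32M\gamma(T-t_0)\le h/2$. Thus $p\ge h/2$ on the axis for $t\in[t_0,T)$. The function $f$ is convex, and
\[
0\le f'\le2M\min\big(1,\gamma\log(1+s/h^2)\big),\qquad sf''\le2M\gamma.
\]
Moreover $f'\ge M$ for $s\ge h^{3/2}$. Therefore, for small $h$,
\begin{equation}\label{eq-pbounds}
h/2-2Mr^2\le p\le2h-Mr^2.
\end{equation}
From \eqref{eq-q} we compute
\[
F[p]=-4sf''-\frac{8pf'\,(p+sf')}{s+p^2}.
\]
By convexity $p+sf'\ge p|_{s=0}>0$. So the last term, with its sign, is nonnegative where $p\le0$. Where $0<p\le h$, we have
\[
\frac{p^2f'}{s+p^2}\le2M\gamma\,\frac{\log(1+s/h^2)}{1+s/h^2}\le2M\gamma,\qquad\frac{psf'^2}{s+p^2}\le4M^2h\le M\gamma.
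\]
Hence $F[p]\ge-32M\gamma=p_t$, and $p$ is a subsolution.

Suppose that \eqref{eq-min} fails. Since $2h\le c_1$, \eqref{eq-pbounds} gives $p\le q$ on the parabolic boundary of $Z_0\cap\{t\ge t_0\}$. So $q\ge h/2-2Mr^2$ on this set. Then $\vp\le Cr$ near the axis up to time $T$, which contradicts Lemma \ref{lem-basic}. This proves \eqref{eq-min}.

At a point where the minimum in \eqref{eq-min} is attained, we have $q<2h$ and $M_0r^2<2h$. By \eqref{eq-inward}, $\lambda(z,t_0)\le Ch$. The assertion now follows from \eqref{eq-qbasic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-typeII}\,(b)]
For large $j$, let $\lambda_j$ be the minimum of $\lambda$ over $\{|z|\le\rho_0\}\times[T/2,T-1/j]$, and let it be attained at $(z_j,t_j)$. By (a), $\lambda_j\to0$. Hence $t_j\to T$, and $|z_j|\le\rho_0-1$ for large $j$. Consider the rescaled solutions
\[
\vp_j(r,z,s)=\vp(\lambda_jr,\ z_j+\lambda_jz,\ t_j+\lambda_j^2s),\qquad s\le0.
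\]
By \eqref{eq-inward}, on each compact set their radius functions satisfy
\[
q_j\ge e^{-K\lambda_jr}-K\lambda_jr^2=1-o(1).
\]
So the functions $\psi_j=\vp_j/r$ are locally uniformly bounded. A subsequence converges smoothly to a solution $\psi_\infty$ of \eqref{eq-psi} on $\R^{n+2}\times(-\infty,0]$ with $\psi_\infty\le Q(r)/r$. At $r=0$, $z=0$, $s=0$ both sides equal $2$. The strong maximum principle gives $\psi_\infty\equiv Q(r)/r$, which corresponds to the map $U$.
\end{proof}

\section{Asymptotics at a singular point}\label{sec-slope}

For $z_0\in\R^m$ we define the \emph{outer slope}
\[
a(z_0)=\limsup_{r\downarrow0,\ z\to z_0,\ t\uparrow T}\ \frac{\vp(r,z,t)-\pi}r\ \in[-\infty,2M_0].
\]
If $z_0\notin\Sigma$, then $a(z_0)=-\infty$. If $z_0\in\Sigma$, then $a(z_0)\ge0$ by Corollary \ref{cor-regular}. The purpose of this section is to prove the following.

\begin{proposition}\label{prop-slope}
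We have $a(z_0)=0$ for every $z_0\in\Sigma$.
\end{proposition}

\subsection{Two preliminary lemmas}
We first show that the outer slope describes the solution in the whole parabolic region away from the axis.

\begin{lemma}\label{lem-limit}
Let $z_0\in\Sigma$ and $a=a(z_0)$. As $R\to0$,
\[
R^{-1}\big(\vp(Rr,z_0+Rz,T+R^2s)-\pi\big)\to ar
\]
locally uniformly in $\{r>0,\ s<0\}$, together with the first spatial derivatives.
\end{lemma}

\begin{proof}
Take $z_0=0$. The function $w=\pi+Q(M_0r)-\vp$ is nonnegative, and it solves $w_t=\Delta w+bw$ with $|b|\le r^{-2}$. Hence $g=w/r\ge0$ satisfies $g_t\ge\widehat\Delta g$ for $r>0$. At times before $T$ it tends to $+\infty$ at the axis. So for each $k$ the function $\min(g,k)$ is bounded, continuous and supercaloric on $\R^{n+2}\times(0,T)$, and it dominates the heat evolution of each of its time slices.

The lower limit of $g$ at $(0,T)$ is $g_0=2M_0-a<\infty$. We evaluate the last inequality along a sequence realizing this lower limit, and then let $k\to\infty$. With $g_R(X,s)=g(RX,T+R^2s)$, the result is
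\[
\int_{\R^{n+2}}g_R(X,s)\,\Gamma_{n+2}(X,-s)\,dX\le g_0.
\]
On the other hand, $(g_0-g_R)_+$ is bounded by $g_0$ and tends to zero locally uniformly. Therefore
\[
\int|g_R-g_0|\,\Gamma_{n+2}(X,-s)\,dX\le2\int(g_0-g_R)_+\,\Gamma_{n+2}(X,-s)\,dX\to0,
\]
locally uniformly in $s<0$.

The functions $rg_R$ are rescalings of $w$, so they solve linear equations with potentials bounded by $r^{-2}$. By interior estimates, their convergence to $g_0r$ in $L^1_{\rm loc}$ improves to locally uniform convergence, with first spatial derivatives, on $\{r>0,\ s<0\}$. Since $R^{-1}Q(M_0Rr)\to2M_0r$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-energy}
Let $z_0\in\Sigma$ and $x_0=(0,z_0)\in\R^n$. Then
\[
\int_{T/2}^T\int_{|x-x_0|\le1/2}\big(|\nabla\theta_+|^2+V\theta_+^2\big)\,\Gamma_n(x-x_0,T-t)\,dx\,dt<\infty.
\]
\end{lemma}

\begin{proof}
On $Z_0$ we have $\theta_+\le K$. By \eqref{eq-source}, we also have $S\le C\,\mathbf 1_{\{\vp>\pi\}}|\nabla\vp|^2+C$. So \eqref{eq-theta} gives
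\[
(\partial_t-\Delta)\tfrac12\theta_+^2\le-|\nabla\theta_+|^2-V\theta_+^2+C\,\mathbf 1_{\{\vp>\pi\}}|\nabla\vp|^2+C.
\]
Since $(\vp-\pi)_+\le2M_0r$, equation \eqref{eq-phi} gives
\[
(\partial_t-\Delta)(\vp-\pi)_+^2\le-2\,\mathbf 1_{\{\vp>\pi\}}|\nabla\vp|^2+8M_0^2.
\]
For a large constant $C_1$, put $Y=\frac12\theta_+^2+C_1(\vp-\pi)_+^2$. This function is nonnegative, bounded and locally $C^{1,1}$ on $Z_0$, and
\[
|\nabla\theta_+|^2+V\theta_+^2\le C-(\partial_t-\Delta)Y\qquad\text{almost everywhere.}
\]
Let $\zeta$ be a cutoff function supported in $|x-x_0|<1$ and equal to $1$ on $|x-x_0|\le1/2$. Write $\Gamma=\Gamma_n(x-x_0,T-t)$. Multiplying by $\zeta\Gamma$ and integrating by parts, we get
\[
\int\big(|\nabla\theta_+|^2+V\theta_+^2\big)\zeta\Gamma\le C-\frac d{dt}\int Y\zeta\Gamma+\int Y\big(\Gamma\Delta\zeta+2\nabla\zeta\cdot\nabla\Gamma\big).
\]
The last integral is bounded in $t$, because $\nabla\zeta$ vanishes near $x_0$. Integration in time finishes the proof.
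\end{proof}

\subsection{The capacity argument}

\begin{proof}[Proof of Proposition \ref{prop-slope}]
Suppose that $a=a(z_0)>0$. Let $R$ be small; the constants below do not depend on $R$. Lemma \ref{lem-limit} shows that $\theta(R,z,t)\to2a$ and $R^{-2}q(R,z,t)\to-a/2$ as $R\to0$, uniformly on
\[
\Omega_R=\{|z-z_0|<3R\}\times(T-4R^2,\ T-R^2/2).
\]
Hence, on $\Omega_R$,
\begin{equation}\label{eq-atR}
\theta(R,z,t)\ge\tfrac32a,\qquad q(R,z,t)\le-2R^{5/2},\qquad0<\Lambda_R\le CR^2.
\end{equation}
The last bound follows from the second one and \eqref{eq-inward}. In particular Proposition \ref{prop-thick} applies in $\Omega_R$. Define
\[
E_R=\big\{(z,t):\ |z-z_0|\le2R,\ \ T-3R^2\le t\le T-R^2,\ \ \Lambda_R(z,t)\ge R^{17}\big\}.
\]

\begin{step}\label{step-1}
The Lebesgue measure of $E_R$ is at least $cR^{m+2}$.
\end{step}

Fix $X\in P_R(z_0,T-R^2)$. For $\ell\le R$ put $\sigma(\ell)=\max_{P_\ell(X)}\Lambda_R$, so that
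\[
c_0\ell^4\le\sigma(\ell)\le CR^2.
\]
There is a scale $\ell=2^{-i}R\in[R^4,R]$ with $\sigma(\ell)\le32\,\sigma(\ell/2)$. Indeed, otherwise the largest $\ell'=2^{-i}R$ below $R^4$ would satisfy
\[
c_0\ell'^4\le\sigma(\ell')\le(\ell'/R)^5\,CR^2.
\]
This would give $c_0R^3\le C\ell'<CR^4$, which is false for small $R$.

The function $e^{\Lambda_R}-1$ is subcaloric and lies between $\Lambda_R$ and $2\Lambda_R$. At the scale just found, the local maximum principle gives
\[
\sigma(\ell)\le32\,\sigma(\ell/2)\le\frac{C_2}{|P_\ell(X)|}\int_{P_\ell(X)}\Lambda_R,\qquad C_2=C_2(m).
\]
Since $\Lambda_R\le\sigma(\ell)$ on $P_\ell(X)$, the set where $\Lambda_R\ge\sigma(\ell)/(2C_2)$ fills at least the fraction $1/(2C_2)$ of $P_\ell(X)$. As $\sigma(\ell)\ge c_0R^{16}$, this set lies in $E_R$ when $R$ is small.

Thus every $X\in P_R(z_0,T-R^2)$ has a radius $\ell(X)\le R$ with
\[
|E_R\cap P_{\ell(X)}(X)|\ge c\,\ell(X)^{m+2}.
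\]
By the Vitali covering lemma for the parabolic metric, there is a disjoint subfamily of these cylinders with $\sum\ell(X)^{m+2}\ge cR^{m+2}$. This proves Step \ref{step-1}.

\begin{step}\label{step-2}
For every $(z,t)\in E_R$,
\[
\int_0^R\big(|\partial_r\theta_+|^2+V\theta_+^2\big)\,r\,dr\ge\frac c{|\log R|}.
\]
\end{step}

We suppress $(z,t)$ and put $\rho=R^{18}$. If $\theta<a$ at some point of $[\rho,R]$, then \eqref{eq-atR} and the Cauchy--Schwarz inequality give
\[
\frac{a^2}4\le\log\frac R\rho\,\int_\rho^R|\partial_r\theta_+|^2\,r\,dr,
\]
and we are done.

So assume that $\theta\ge a$ on $[\rho,R]$. Then $q_r\le-ar/2$ on this interval, by \eqref{eq-qr}. By the definition of $E_R$, there is $r_1\in[0,R]$ with $q(r_1)\ge R^{17}-2r_1^{5/2}$. Let $r\in[\rho,2\rho]$. If $r\le r_1$, then for small $R$,
\[
q(r)\ge R^{17}-2r_1^{5/2}+\frac a4\,(r_1^2-r^2)\ge R^{17}-a\rho^2.
\]
If $r>r_1$, then $q(r_1)\ge R^{17}/2$, and \eqref{eq-inward} gives $q(r)\ge cR^{17}$. In both cases $q(r)\ge r$. This means that $\vp\le\pi/2$, and hence $V\ge2/r^2$, on $[\rho,2\rho]$. Therefore
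\[
\int_\rho^{2\rho}V\theta_+^2\,r\,dr\ge2a^2\log2,
\]
which proves Step \ref{step-2}.

\smallskip
We can now conclude. For $r\le R$ and $(z,t)\in E_R$, the kernel in Lemma \ref{lem-energy} is at least $cR^{-n}=cR^{-m-2}$. By Steps \ref{step-1} and \ref{step-2}, the time interval $[T-3R^2,T-R^2]$ contributes at least $c/|\log R|$ to the integral in that lemma. For $R=2^{-j}$ these intervals are disjoint, and $\sum_j1/j=\infty$. This contradicts Lemma \ref{lem-energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-typeII}\,(c)]
The expansion follows from Lemma \ref{lem-limit} and Proposition \ref{prop-slope}. With $R=\sqrt{T-t}$, it gives $q(R,z_0,t)=o(R^2)$. By \eqref{eq-inward} we get $\lambda(z_0,t)\le C(T-t)$, and \eqref{eq-qbasic} gives the bound on the gradient. Together with Proposition \ref{prop-typeII}, this completes the proof of Theorem \ref{thm-typeII}.
\end{proof}

\section{Single point blow-up and the proof of Theorem \ref{thm-main}}\label{sec-proof}

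We now know that $a\le0$ on $\R^m$, with equality exactly on $\Sigma$. It remains to show that, for monotone data, moving toward the plane of symmetry strictly increases a finite outer slope.

\begin{proof}[Proof of Theorem \ref{thm-single}]
By uniqueness the solution is even in $z_i$. On the half-space $\{z_i>0\}\subset\R^{n+2}$, the function $v=-\partial_{z_i}\psi$ solves
\[
v_t=\widehat\Delta v+G_\psi v
\]
with zero boundary values. Both $v$ and the coefficient $G_\psi\ge0$ are bounded on compact time intervals. The initial value of $v$ is nonnegative. It is not identically zero, because $\psi_0$ is nonzero and has compact support. So $v\ge0$, and $v$ lies above the solution of the Dirichlet heat equation with the same initial value. In particular, on each compact subset of the open half-space, $v$ has a positive lower bound which is uniform for $t\in[T/2,T)$.

Suppose that some $z_0\in\Sigma$ has $i$-th coordinate $2d>0$, and let $\mathbf e$ be the $i$-th coordinate vector of $\R^m$. For $(r,z,t)$ near $(0,z_0,T)$,
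\[
\frac{\vp(r,z-d\mathbf e,t)-\vp(r,z,t)}r=\int_0^dv(r,z-\xi\mathbf e,t)\,d\xi\ge c>0.
\]
Hence $a(z_0-d\mathbf e)\ge a(z_0)+c>0$, which is impossible. By symmetry, $\Sigma\subset\{z_i=0\}$. The last assertion of the theorem follows because $\Sigma\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take the initial angle \eqref{eq-data}, with $\delta$ as in Proposition \ref{prop-blowup}. Then $T<\infty$. The hypothesis of Theorem \ref{thm-single} holds for every $i$, which gives (i).

The preceding proof also shows that $\psi$ remains nonincreasing in each $|z_i|$. So $\lambda(\cdot,t)$ attains its minimum at $z=0$. Hence (ii) follows from Theorem \ref{thm-typeII}(a). For the same reason we may take $z_j=0$ in the proof of Theorem \ref{thm-typeII}(b), which gives (iii).

By (i) and interior estimates, $u$ extends smoothly to time $T$ away from the origin, and it equals $e_3$ on the axis. Fix $(r,z)$ with $r>0$, and let $\varepsilon>0$. For small $R$, Lemma \ref{lem-basic}(a) gives
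\[
\big|\vp(Rr,Rz,T)-\vp(Rr,Rz,T-\varepsilon R^2)\big|\le C\varepsilon r^{-2}.
\]
We let $R\to0$, using Theorem \ref{thm-typeII}(c), and then let $\varepsilon\to0$. This shows that $\vp(Rr,Rz,T)\to\pi$, which proves (iv).
\end{proof}

\end{document}
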